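\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\id}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\QSTAB}{\mathrm{QSTAB}}
\newcommand{\THB}{\mathrm{TH}}

\begin{document}

\begin{frontmatter}

\title{Unitary processes can be antinomic:\\ forbidden subnetworks and the Lov\'asz theta body}
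\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study correlations between parties that are connected without a causal order. The deterministic classical connections are the process functions, which are networks with a unique fixed point under all local operations. Kunjwal and Oreshkov call a correlation nomic if a mixture of process functions produces it, and antinomic otherwise. They asked whether a unitary quantum process can produce an antinomic correlation. We show that it can. To each family of axis-parallel lines in a finite grid, with intersection graph $G$, we attach correlations $P_p$ indexed by weights $p$ on the lines. We prove that $P_p$ is nomic if and only if $p$ lies in the stable set polytope of $G$, and that a unitary process produces it if and only if $p$ lies in the Lov\'asz theta body of $G$. With three parties, the fewest possible, we deduce that a unitary process wins with certainty a game that no process function wins with certainty. With $n$ parties, we obtain games whose unitary value tends to $1$ and whose nomic value tends to $0$. Lastly, we give a tripartite unitary correlation that no process function produces, even if the parties share an arbitrary no-signalling box.
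\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider $n$ parties, each of which receives a system, acts on it and sends it out. A \emph{process} says how the received systems depend on the emitted ones. Oreshkov, Costa and Brukner \cite{OCB} showed that a process can be consistent with all local operations without putting the parties in any causal order; see \cite{Review} for a survey. In the deterministic classical case, a process is a function from outputs to inputs, and consistency means that it has a unique fixed point whatever the parties do \cite{BW2}. These \emph{process functions} already violate causal inequalities when $n\geq 3$ \cite{BW1}.

\medskip
Such a violation is therefore not a sign of nonclassicality. Kunjwal and Oreshkov \cite{KO1,KO2} proposed a finer test: a correlation is \emph{antinomic} if no mixture of process functions produces it. They showed that general processes can be antinomic, and asked whether \emph{unitary} processes can. These are the processes that preserve reversibility, and the purification postulate of Ara\'ujo, Feix, Navascu\'es and Brukner \cite{AFNB} accepts as physical only the processes derived from them. The answer is negative for two parties \cite{BLO,YQSM} and for circuits with quantum control of the causal order \cite{WDAB}. To our knowledge, the general case has remained open.

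\medskip
We answer the question positively, starting from an idea of Richard \cite{Richard} on Boolean networks. He showed that uniqueness of fixed points is governed by \emph{forbidden subnetworks}, which in a network of conjunctions are the chordless cycles without a delocalizing vertex. We take a network of conjunctions that does contain forbidden subnetworks, and we let a projection switch each conjunction on or off. It turns out to be enough that the projections within a forbidden subnetwork be orthogonal. The others need not commute, and this is the source of antinomicity.

\medskip
Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:known} the earlier results that we rely on. Section~\ref{sec:forb} gives a forbidden subnetwork theorem for networks of projections. In Section~\ref{sec:main} we attach correlations $P_p$ to the intersection graph $G$ of a family of lines, and we prove our main theorem: \emph{$P_p$ is nomic if and only if $p\in\STAB(G)$, and it is unitary if and only if $p\in\THB(G)$.} The remaining sections measure the gap between the two classes. Section~\ref{sec:KS} shows that \emph{with three parties, a unitary process can win with certainty where no process function can}. Section~\ref{sec:many} shows that \emph{with $n$ parties, the two winning probabilities can be $1-n^{-1/3+o(1)}$ and $n^{-1/3+o(1)}$, or further apart}. Section~\ref{sec:box} shows that \emph{the tripartite separation survives if the process function is assisted by entanglement, or by any no-signalling box}.

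%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:def}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All alphabets are finite, all Hilbert spaces have finite dimension, and all projections are self-adjoint. We denote by $V$ a set of $n\geq 2$ \textbf{parties}. If a set $X_k$ or a space $\cI_k$ is given for each $k\in V$, then $X=\prod_k X_k$ and $\cI=\bigotimes_k\cI_k$.

\subsection{Grids and lines}

Let each $X_k$ have at least two elements. We call $X$ a \textbf{grid}. For $x\in X$ and $c\in X_k$, the point $x^{kc}$ is obtained from $x$ by replacing $x_k$ with $c$. The \textbf{line} of direction $k$ through $x$ is $\{x^{kc}\,|\,c\in X_k\}$. We write it with a star in position $k$, and we denote by $k(e)$ the direction of a line $e$. Distinct lines with the same direction are disjoint. Two lines with directions $k\neq l$ meet if and only if their points agree outside $\{k,l\}$.

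For a set $L$ of lines, $G(L)$ is the graph on $L$ in which two distinct lines are adjacent if they meet.

\begin{proposition}\label{pro:helly}
If two distinct lines meet at $x$, then every line that meets both contains $x$. Hence the lines of any clique of $G(L)$ have a common point.
\end{proposition}

\begin{proof}
Let $k\neq l$ be the two directions. A third line that meets both has a direction $j\notin\{k,l\}$. Its points agree with $x$ outside $\{j,k\}$ and outside $\{j,l\}$, hence outside $\{j\}$.
\end{proof}

\subsection{Three convex bodies}

Let $G$ be a graph with vertex set $L$. The convex hull of the indicator vectors of its stable sets is $\STAB(G)$. The set of non-negative $p\in\mathbb{R}^L$ with sum at most $1$ on every clique is $\QSTAB(G)$. A \textbf{representation} of $G$ is a family of projections $(\Pi_e)_{e\in L}$ on a Hilbert space $\cH$ with $\Pi_e\Pi_f=0$ for every edge $ef$. The \textbf{theta body} $\THB(G)$ is the set of vectors $(\|\Pi_e\psi\|^2)_{e\in L}$, over all representations and all unit vectors $\psi\in\cH$. It is convex, and
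\[
\STAB(G)\subseteq\THB(G)\subseteq\QSTAB(G);
\]
see \cite{GLS,CSW}. The maximum of $\sum_e p_e$ is the stability number $\alpha(G)$ on the first body, and the Lov\'asz number $\vartheta(G)$ on the second \cite{Lovasz}.

\subsection{Process functions}

Party $k$ has an input set $I_k$ and an output set $O_k$. An \textbf{intervention} is a map $\mu:I\to O$ of the form $\mu(i)=(\mu_k(i_k))_{k\in V}$. A \textbf{process function} is a map $\omega:O\to I$ such that $\omega\circ\mu$ has exactly one fixed point for every intervention~$\mu$.

A \textbf{correlation} is a conditional distribution $P(a|x)$, where $x_k\in X_k$ is the \emph{setting} of party $k$ and $a_k$ is its \emph{answer}. A \textbf{deterministic strategy} consists of a process function $\omega$ and, for each $k$ and $x_k$, of maps $\mu_k^{x_k}$ and $g_k^{x_k}$ from inputs to outputs and to answers. On settings $x$, party $k$ answers $a_k(x)=g_k^{x_k}(i_k)$, where $i$ is the fixed point of $\omega\circ\mu^x$. A correlation is \textbf{nomic} if it is a convex combination of the correlations of deterministic strategies, and \textbf{antinomic} otherwise \cite{KO1}. The sizes of $I$ and $O$ are not bounded.

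More generally, a \textbf{classical process} is a conditional distribution $W(i|o)$ with $\sum_i W(i|\mu(i))=1$ for every intervention $\mu$. These are the diagonal process matrices \cite{BW1}. If each party outputs its setting and answers its input, then $W$ produces the correlation $W$.

\subsection{Unitary processes}

Party $k$ now has an input space $\cI_k$ and an output space $\cO_k$. Two further spaces $\cP$ and $\cF$ are called the past and the future. A \textbf{local unitary} of party $k$ is a unitary $U_k:\cI_k\otimes\cR_k\to\cO_k\otimes\cS_k$, with arbitrary ancillas $\cR_k$ and $\cS_k$. Given a unitary $U:\cP\otimes\cO\to\cF\otimes\cI$ and a local unitary for each party, we set
\[
T=\mathrm{Tr}_{\cO}\Big[\Big(\id_\cF\otimes\bigotimes_k U_k\Big)(U\otimes\id_\cR)\Big]:\ \cP\otimes\cR\to\cF\otimes\cS .
\]
We say that $U$ is a \textbf{unitary process} if $T$ is unitary for all local unitaries \cite{AFNB}. The domain and the codomain of $T$ have the same dimension, so this amounts to $T^\dagger T=\id$.

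If local unitaries are inserted for some parties only, the result is a unitary process on the other parties, whose past and future include the ancillas used. Indeed, it is a unitary operator because it equals $T$ when the other parties apply swaps, and it clearly inherits the condition on $T$.

Suppose that, on setting $x_k$, party $k$ applies a local unitary $U_k^{x_k}$ and then a projective measurement $(M_k(a_k|x_k))_{a_k}$ on $\cS_k$. Let $T_x$ be the resulting operator. A correlation is \textbf{unitary} if it has the form
\[
P(a|x)=\Big\|\Big(\id_\cF\otimes\bigotimes_k M_k(a_k|x_k)\Big)T_x\,\psi\Big\|^2
\]
for a unitary process and a unit vector $\psi\in\cP\otimes\cR$. By dilation, this covers mixed states and arbitrary local instruments, hence all the correlations of the purifiable processes of \cite{AFNB}. In our constructions the ancillas start in a product state, so the processes obtained are purifiable.

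%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some known theorems}\label{sec:known}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Boolean network $f:\{0,1\}^V\to\{0,1\}^V$ is \emph{conjunctive} if each $f_k$ is a conjunction of literals on distinct variables. Its interaction graph has a positive (negative) arc from $j$ to $k$ when $x_j$ (respectively $\overline{x_j}$) occurs in $f_k$. A vertex \emph{delocalizes} a cycle if it sends arcs of opposite signs to two distinct vertices of the cycle. A \emph{subnetwork} is obtained by fixing some variables, and it is \emph{circular} if its interaction graph is a cycle.

\begin{theorem}[Richard \cite{Richard}]\label{thm:richard}
For a conjunctive network, the following are equivalent: all subnetworks have a unique fixed point; no subnetwork is circular; all chordless cycles of the interaction graph are delocalized.
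\end{theorem}

\begin{remark}\label{rem:lines}
The running example of \cite{Richard} is
\[
f_1(x)=\overline{x_2}\land x_3,\qquad f_2(x)=\overline{x_3}\land x_1,\qquad f_3(x)=\overline{x_1}\land x_2 .
\]
The same map was later found to be a process function that violates a causal inequality \cite{BW1}. Its components are the indicators of the disjoint lines ${*}01$, $1{*}0$ and $01{*}$. In general, a line of direction $k$ is a conjunction of conditions on all the parties other than $k$. Two lines with different directions form a cycle of length two, and a third party delocalizes this cycle exactly when the lines are disjoint. So the edges of $G(L)$ play the role of the circular subnetworks. Common parents on cycles also govern the causal structures studied in \cite{TB}.
\end{remark}

Unitary processes with two parties are completely understood.

\begin{theorem}[Barrett, Lorenz and Oreshkov \cite{BLO}; Yokojima, Quintino, Soeda and Murao \cite{YQSM}]\label{thm:two}
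Let $U$ be a unitary process with two parties $k$ and $l$. There are orthogonal decompositions $\cP=\cP_k\oplus\cP_l$ and $\cF=\cF_k\oplus\cF_l$, possibly with zero summands, such that for $j\in\{k,l\}$ the operator $U$ maps $\cP_j\otimes\cO$ onto $\cF_j\otimes\cI$ and acts there as a circuit of unitary gates in which party $j$ comes first.
\end{theorem}

It follows that bipartite unitary correlations are mixtures of one-way correlations, and these are nomic. In the other direction, every process function has a reversible extension \cite{BCRWZ}. Here is the problem that we solve.

\begin{question}[Kunjwal and Oreshkov \cite{KO1,KO2}]\label{q:KO}
Is there a correlation that is both unitary and antinomic?
\end{question}

We also need the case of equality between the first two convex bodies.

\begin{theorem}[Gr\"otschel, Lov\'asz and Schrijver \cite{GLS}; Chudnovsky, Robertson, Seymour and Thomas \cite{CRST}]\label{thm:perfect}
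We have $\STAB(G)=\THB(G)$ if and only if $G$ is perfect, that is, if and only if neither $G$ nor its complement has an induced odd cycle of length at least five.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A forbidden subnetwork theorem for projections}\label{sec:forb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section provides the unitary processes used in the rest of the paper.

\medskip
A \textbf{network of projections} is a family $E(i|o)$ of projections on a space $\cH$, indexed by $i\in I$ and $o\in O$, with $\sum_iE(i|o)=\id$ for all $o$. Recall that projections that sum to the identity are pairwise orthogonal. When $\cH=\CC$, such a network is just a function from $O$ to $I$.

We identify each $I_k$ and each $O_k$ with a cyclic group, and we set $\cI_k=\CC^{I_k}$, $\cO_k=\CC^{O_k}$, $\cP=\cH\otimes\CC^I$ and $\cF=\cH\otimes\CC^O$. Imitating the reversible extension of \cite{BCRWZ}, we define a unitary $U_E:\cP\otimes\cO\to\cF\otimes\cI$ by
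\[
U_E\big((h\otimes\ket{s})\otimes\ket{o}\big)=\sum_i\big(E(i|o)h\otimes\ket{o}\big)\otimes\ket{s+i}.
\]

We say that $(i,o)$ and $(i',o')$ form a \textbf{forbidden pair} if $o\neq o'$, and $i_k\neq i'_k$ for every $k$ with $o_k\neq o'_k$. Then some intervention maps $i$ to $o$ and $i'$ to $o'$. So a forbidden pair describes two fixed points of the subnetwork formed by the parties on which $o$ and $o'$ differ.

\begin{theorem}\label{thm:forb}
For a network of projections $E$, the following are equivalent.
\begin{enumerate}
\item $U_E$ is a unitary process.
\item $\sum_iE(i|\mu(i))=\id$ for every intervention $\mu$.
\item $E(i|o)E(i'|o')=0$ for every forbidden pair.
\end{enumerate}
In this case, $P(i|o)=\|E(i|o)\psi\|^2$ is a unitary correlation for every unit vector $\psi\in\cH$.
\end{theorem}

\begin{proof}
\emph{(2 implies 3.)} Given a forbidden pair, choose $\mu$ with $\mu(i)=o$ and $\mu(i')=o'$. Since $i\neq i'$, the two projections are distinct terms of a sum equal to $\id$.

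\medskip
\emph{(3 implies 2.)} Fix $\mu$ and $i\neq i'$. Either $\mu(i)=\mu(i')$, or $(i,\mu(i))$ and $(i',\mu(i'))$ form a forbidden pair. In both cases the corresponding projections are orthogonal. So $Q(\mu)=\sum_iE(i|\mu(i))$ is a projection. If $\mu$ is uniformly random, then $\mu(i)$ is uniform on $O$ for each $i$, and so the mean of $Q(\mu)$ is $\id$. The positive operators $\id-Q(\mu)$ thus have mean zero, and they all vanish.

\medskip
\emph{(2 implies 1.)} Take any local unitaries $U_k$, and let $S_{i_k}$ be the translation by $i_k$ on $\cI_k$. Identifying the factor $\CC^I$ of $\cP$ with $\cI$, we have
\[
T=\sum_{i,o}E(i|o)\otimes\ket{o}\otimes\bigotimes_k\bra{o_k}U_kS_{i_k}.
\]
Hence
\[
T^\dagger T=\sum_{i,o}E(i|o)\otimes\bigotimes_kN_k(o_k|i_k),
\]
where
\[
N_k(o_k|i_k)=S_{i_k}^\dagger U_k^\dagger\big(\ket{o_k}\bra{o_k}\otimes\id\big)U_kS_{i_k}.
\]
Note that $\sum_{o_k}N_k(o_k|i_k)=\id$. For $\mu_k:I_k\to O_k$, let $C_k(\mu_k)$ be the product of the operators $N_k(\mu_k(c)|c)$, $c\in I_k$, taken in a fixed order. Summing out the factors one at a time gives
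\[
\sum_{\mu_k:\ \mu_k(i_k)=o_k}C_k(\mu_k)=N_k(o_k|i_k),\qquad \sum_{\mu_k}C_k(\mu_k)=\id .
\]
Therefore
\[
T^\dagger T=\sum_\mu\Big(\sum_iE(i|\mu(i))\Big)\otimes\bigotimes_kC_k(\mu_k)=\id .
\]

\medskip
\emph{(1 implies 2.)} Given $\mu$, take $\cR_k=\cO_k$, $\cS_k=\cI_k$ and $U_k\ket{c}\ket{r}=\ket{r+\mu_k(c)}\ket{c}$. Then
\[
T\big(\psi\otimes\ket{0}\otimes\ket{0}\big)=\sum_iE(i|\mu(i))\psi\otimes\ket{\mu(i)}\otimes\ket{i}.
\]
Comparing norms, we get $\sum_i\langle\psi,E(i|\mu(i))\psi\rangle=\|\psi\|^2$ for all $\psi\in\cH$, which is 2.

\medskip
For the last claim, let party $k$, on setting $o_k$, use this local unitary with $\mu_k$ constant equal to $o_k$, and measure $\cS_k$ in the standard basis.
\end{proof}

\begin{remark}
For $\cH=\CC$, condition 2 defines process functions, and its equivalence with 3 is known. It is the equivalence of the two antinomies of Baumeler and Tselentis \cite{BT}; see \cite{Dourdent} for recent work on such characterizations. For Boolean networks, 3 says that $x\mapsto h(x)\oplus x$ is injective for every subnetwork $h$, which is the criterion of \cite{Richard} and of Szab\'o and Welzl \cite{SW}.
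\end{remark}

We record two standard consequences for process functions; see \cite{BCRWZ}.

\begin{corollary}\label{cor:classical}~
\begin{enumerate}
\item If $\omega$ is a process function and $o\neq o'$, then $o_k\neq o'_k$ and $\omega_k(o)=\omega_k(o')$ for some $k$. In particular, $\omega_k$ does not depend on $o_k$.
\item In a deterministic strategy, fix the settings of all parties except $k$ and $l$. Then $a_k$ is a function of $x_k$ alone, or $a_l$ is a function of $x_l$ alone.
\end{enumerate}
\end{corollary}

\begin{proof}
The first point is condition 3 for $\cH=\CC$. In the second, the maps $\mu_j$ with $j\neq k,l$ are fixed. Let $\omega'(o_k,o_l)$ be the restriction to $\{k,l\}$ of the fixed point obtained when $\mu_k$ and $\mu_l$ are the constants $o_k$ and $o_l$. For arbitrary $\mu_k$ and $\mu_l$, restriction is a bijection from the fixed points of $\omega\circ\mu$ to those of $\omega'\circ(\mu_k,\mu_l)$. So $\omega'$ is a process function. By the first point, $\omega'_k$ depends only on $o_l$, $\omega'_l$ depends only on $o_k$, and one of them is constant.
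\end{proof}

We now carry out the plan suggested by Remark~\ref{rem:lines}. Let $L$ be a set of lines of the grid $O$, and let $(\Pi_e)$ be a representation of $G(L)$. Let $I_k=\{0,1,\dots,M\}$ for all $k$, and give each line a \emph{message} $m(e)\in\{1,\dots,M\}$. Let $i(e)\in I$ have the value $m(e)$ in position $k(e)$ and $0$ elsewhere. The \textbf{line network} of these data is defined by
\[
E(i(e)|o)=\Pi_e\quad\text{if }o\in e\in L,\qquad\quad E(0|o)=\id-\sum_{e\in L:\ o\in e}\Pi_e,
\]
all other terms being zero. It is a network of projections, since the lines through $o$ are pairwise adjacent.

\begin{corollary}\label{cor:lines}
Every line network satisfies the conditions of Theorem~\ref{thm:forb}.
\end{corollary}

\begin{proof}
Take a forbidden pair with $E(i|o)\neq0$ and $E(i'|o')\neq 0$, and let $D$ be the set of positions where $o$ and $o'$ differ. At each position of $D$, one of $i$ and $i'$ is non-zero. Each of them has at most one non-zero position, so $|D|\leq 2$.

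Suppose that $D=\{k\}$, with, say, $i_k\neq 0$. The line of direction $k$ through $o$ contains $o'$, so $E(i|o)=E(i|o')$. This is orthogonal to $E(i'|o')$ because $i\neq i'$.

Suppose that $D=\{k,l\}$, with, say, $i_k\neq0$ and $i'_l\neq 0$. Then $E(i|o)=\Pi_e$ and $E(i'|o')=\Pi_f$ for lines $e\ni o$ and $f\ni o'$ of directions $k$ and $l$. These lines meet, since $o$ and $o'$ agree outside $\{k,l\}$. So $\Pi_e\Pi_f=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterization by the theta body}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we determine the nomic and the unitary members of a family of correlations, and we answer Question~\ref{q:KO}.

\medskip
Suppose that each set of settings $X_k$ contains an element $0$. A set $L$ of lines of $X$ is \textbf{proper} if the fixed coordinates of its lines are all non-zero. Any set of lines becomes proper, with the same graph, if a new setting $0$ is added for each party.

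Let $p\in\QSTAB(G(L))$. We define a correlation $P_p$ with answers in $\{0,1\}$ as follows. On settings $x$, for each $e\in L$ through $x$, with probability $p_e$ the party $k(e)$ answers $1$ and all the others answer $0$. With the remaining probability, everybody answers $0$. By Proposition~\ref{pro:helly}, this makes sense exactly for $p\in\QSTAB(G(L))$. In words, party $k(e)$ learns with probability $p_e$ that the settings of the others are those of $e$, and there are no false alarms.

\begin{theorem}\label{thm:main}
Let $L$ be a proper set of lines, $G=G(L)$ and $p\in\QSTAB(G)$.
\begin{enumerate}
\item $P_p$ is nomic if and only if $p\in\STAB(G)$.
\item $P_p$ is unitary if and only if $p\in\THB(G)$.
\item $P_p$ is always produced by a classical process.
\end{enumerate}
\end{theorem}

The two necessary conditions come from two parallel lemmas. Both are proved by passing to a subnetwork with two parties.

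\begin{lemma}\label{lem:nomic}
Given a deterministic strategy with answers in $\{0,1\}$, let $J$ be the set of lines $e\in L$ that contain a point $x$ with $a_{k(e)}(x)=1$ and $a_{k(e)}(x^{l0})=0$ for all $l\neq k(e)$. Then $J$ is a stable set of $G$.
\end{lemma}

\begin{proof}
Suppose that $e,f\in J$ are adjacent, with directions $k$ and $l$. All the points of $e\cup f$ agree outside $\{k,l\}$. With these settings fixed, $a_k$ depends on $x_l$ because $e\in J$, and $a_l$ depends on $x_k$ because $f\in J$. This contradicts Corollary~\ref{cor:classical}.
\end{proof}

For the rest of the section, we choose a point $x(e)$ on each line $e\in L$.

\begin{lemma}\label{lem:unitary}
Let $P$ be a unitary correlation such that $P(a_{k(e)}=1\,|\,x(e)^{l0})=0$ for all $e\in L$ and $l\neq k(e)$. Then the vector $p$ defined by $p_e=P(a_{k(e)}=1\,|\,x(e))$ belongs to $\THB(G)$.
\end{lemma}

\begin{proof}
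Since $T_x$ is unitary, the operator
\[
A_k(x)=T_x^\dagger\,\big(M_k(1|x_k)\otimes\id\big)\,T_x
\]
is a projection on $\cP\otimes\cR$, and $P(a_k=1|x)=\|A_k(x)\psi\|^2$. Set $v_e=A_{k(e)}(x(e))\psi$, so that $\langle\psi,v_e\rangle=\|v_e\|^2=p_e$.

Let $e$ and $f$ be adjacent, with directions $k$ and $l$. Every other party has the same setting on all of $e\cup f$, and we insert the corresponding local unitary. This gives a unitary process with parties $k$ and $l$. Theorem~\ref{thm:two} splits its past, and therefore gives an orthogonal decomposition $\cP\otimes\cR=\cH_k\oplus\cH_l$ that does not depend on $x_k$ or $x_l$.

The operator $A_k(x)$ preserves both summands. On $\cH_k$, party $k$ comes first, and the later gates do not act on $\cS_k$. They cancel in $A_k(x)$, so the restriction of $A_k(x)$ to $\cH_k$ does not depend on $x_l$. By hypothesis $A_k(x(e)^{l0})\psi=0$, and thus
\[
v_e=\big(A_k(x(e))-A_k(x(e)^{l0})\big)\psi\ \in\ \cH_l .
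\]
In the same way $v_f\in\cH_k$. So $v_e$ and $v_f$ are orthogonal.

The projections $\Pi_e$ onto $\CC v_e$ therefore form a representation of $G$. We have $\Pi_e\psi=v_e$ because $\langle\psi,v_e\rangle=\|v_e\|^2$, and so $\|\Pi_e\psi\|^2=p_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $L$ is proper, we have
\[\tag{$*$}
P_p(a_k=1\,|\,x^{l0})=0\qquad\text{for all $x\in X$ and $k\neq l$.}
\]

\emph{(1.)} Suppose that $P_p$ is a mixture of deterministic strategies with positive weights. By ($*$) and Lemma~\ref{lem:nomic}, the set $\{e\,|\,a_{k(e)}(x(e))=1\}$ is stable for each of them. The mean of its indicator vector is $p$, so $p\in\STAB(G)$.

Conversely, the indicator vector $p$ of a stable set is a representation on $\cH=\CC$. By Corollary~\ref{cor:lines}, its line network, with $O=X$ and $M=1$, is a process function. It produces $P_p$ when each party outputs its setting and answers its input. The general case follows because $P_p$ is affine in $p$.

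\medskip
\emph{(2.)} Necessity follows from ($*$) and Lemma~\ref{lem:unitary}. Conversely, let $p_e=\|\Pi_e\psi\|^2$ for a representation $(\Pi_e)$, and let $E$ be its line network, with $O=X$ and $M=1$. Then $P_p(a|x)=\|E(a|x)\psi\|^2$, which is unitary by Corollary~\ref{cor:lines} and Theorem~\ref{thm:forb}.

\medskip
\emph{(3.)} Let $\mu$ be an intervention and $x=\mu(0)$. If $i$ is non-zero in position $k$ only, then $\mu(i)$ lies on the line of direction $k$ through $x$, so $P_p(i|\mu(i))=P_p(i|x)$. This equality is trivial for all other $i$. Hence $\sum_iP_p(i|\mu(i))=1$.
\end{proof}

\begin{corollary}\label{cor:ineq}
Let $L$ be proper. Every nomic correlation with answers in $\{0,1\}$ satisfies
\[
\sum_{e\in L}\Big(P(a_{k(e)}=1\,|\,x(e))-\sum_{l\neq k(e)}P(a_{k(e)}=1\,|\,x(e)^{l0})\Big)\leq\alpha(G(L)),
\]
and the left side equals $\vartheta(G(L))$ for some unitary correlation.
\end{corollary}

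\begin{proof}
For a deterministic strategy, the term of $e$ is at most $1$, and it is positive only if $e$ lies in the stable set of Lemma~\ref{lem:nomic}. For $P_p$, the left side is $\sum_ep_e$.
\end{proof}

\begin{corollary}\label{cor:hole}
Let $L$ be proper. Some $P_p$ is unitary and antinomic if and only if $G(L)$ has an induced odd cycle of length at least five.
\end{corollary}

\begin{proof}
In the complement of the cycle on $\ZZ_m$ with $m\geq 7$, the adjacent vertices $0$ and $2$ have the non-adjacent common neighbours $4$ and $5$. By Proposition~\ref{pro:helly}, this does not occur in $G(L)$. The cycle of length five is its own complement. The claim now follows from Theorems~\ref{thm:perfect} and~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:hept}
Take three parties, with $X_1=\{0,1,2,3\}$ and $X_2=X_3=\{0,1,2\}$, and the seven lines
\[
\begin{array}{ccccccc}
e_0&e_1&e_2&e_3&e_4&e_5&e_6\\\hline
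{*}11&2{*}1&{*}21&32{*}&{*}22&1{*}2&11{*}
\end{array}
\]
Two of them meet if and only if their indices are consecutive modulo $7$. So $G(L)$ is a cycle of length seven, and $\alpha=3$. Put
\[
t_0=\frac{\cos(\pi/7)}{1+\cos(\pi/7)}=0.4739\ldots
\]
and
\[
u_j=\Big(\sqrt{t_0},\ \sqrt{1-t_0}\,\cos\frac{6\pi j}{7},\ \sqrt{1-t_0}\,\sin\frac{6\pi j}{7}\Big).
\]
The unit vectors $u_j$ and $u_{j+1}$ are orthogonal. The projections onto them, with $\psi=(1,0,0)$, give the constant vector $t_0$, and this is optimal: $\vartheta=7t_0=3.317\ldots$ \cite{Lovasz}. For the constant vector $p=t$, the correlation $P_p$ is therefore
\[
\begin{array}{ll}
\text{nomic}&\text{if and only if }t\leq 3/7=0.4285\ldots,\\[1mm]
\text{unitary}&\text{if and only if }t\leq t_0=0.4739\ldots,
\end{array}
\]
and a classical process produces it for all $t\leq 1/2$. \emph{This answers Question~\ref{q:KO} positively.} By Theorem~\ref{thm:two}, three parties are needed.
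\end{example}

\begin{remark}
The same three bodies describe noncontextual, quantum and general probabilities in the approach to contextuality of Cabello, Severini and Winter \cite{CSW}, where odd cycles generalize the test of \cite{KCBS}. There, the exclusivity of adjacent events is part of the description of the experiment. Here it is forced by the observed signalling and by the consistency of the process. For bounds on the correlations of general, not necessarily unitary, processes, see Liu and Chiribella \cite{LC}.
\end{remark}

\begin{remark}
Wechs, Branciard and Oreshkov \cite{WBO} proved that all tripartite unitary processes have realizations on time-delocalized subsystems. By Example~\ref{ex:hept}, such realizations can display antinomic correlations.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Winning with certainty}\label{sec:KS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

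In a \textbf{game}, the settings are drawn uniformly at random, and the parties win if $(x,a)$ belongs to a prescribed set. The separation of Example~\ref{ex:hept} is statistical. We now show that it can be made a matter of possibility and impossibility.

\begin{theorem}\label{thm:KS}
There is a game with three parties and answers in $\{0,1\}$ that is won with probability one by a unitary correlation, and by no nomic correlation.
\end{theorem}

\begin{proof}
We use the theorem of Kochen and Specker \cite{KS}: there is a finite family $\mathcal{B}$ of triples of pairwise orthogonal rays in $\CC^3$ such that no set of rays contains exactly one member of each triple. We denote by $\Pi_r$ the projection onto a ray $r$.

\medskip
We first build a digraph $D$ whose vertices are coloured by $\ZZ_3$, each arc increasing the colour by one. Two arcs are \emph{consecutive} if the head of one is the tail of the other. For each ray $r$ that occurs in $\mathcal{B}$, take an arc $g_r$ on two new vertices, with tail of colour $0$. For each triple $B=\{r_0,r_1,r_2\}$, take a directed triangle on three new vertices, and call $t_{B,r_j}$ its arc whose tail has colour $j$. For each $r=r_j\in B$, choose $m\in\{2,4,6\}$ with $j+m\equiv0\pmod 3$. Add a directed path with $m-1$ arcs and new inner vertices from the head of $t_{B,r}$ to the tail of $g_r$. This gives a \emph{chain} of consecutive arcs
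\[
t_{B,r}=e_0,\ e_1,\ \dots,\ e_m=g_r .
\]
Set $\Pi_{e_s}=\Pi_r$ for even $s$, and $\Pi_{e_s}=\id-\Pi_r$ for odd $s$. Two consecutive arcs of $D$ lie in a common triangle or are consecutive in a chain. In both cases their projections are orthogonal.

\medskip
Let $V=\ZZ_3$, and let $X_k$ consist of a new element $0$ and of the vertices of colour $k$. We identify an arc $(u,v)$, with $u$ of colour $k$, with the line $\{x\,|\,x_k=u,\ x_{k+1}=v\}$. These lines form a proper set $L$, and two of them meet if and only if the arcs are consecutive. So $(\Pi_e)$ is a representation of $G(L)$.

Call a point \emph{marked} if it is the common point of the three arcs of a triangle, or of two consecutive arcs of a chain. No other line of $L$ passes through such a point, because $D$ has no further directed triangle. The parties win if:
\begin{enumerate}
\item[(a)] party $k$ answers $1$ only if the line of direction $k$ through $x$ is in $L$;
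\item[(b)] if $x$ is marked, then somebody answers $1$.
\end{enumerate}
The projections of the lines through a marked point sum to $\id$. So, for any unit vector $\psi$, the unitary correlation $P_p$ with $p_e=\|\Pi_e\psi\|^2$ always wins.

\medskip
If a nomic correlation always wins, then so does some deterministic strategy. Let $J$ be the set of lines $e\in L$ such that $k(e)$ answers $1$ at some point of $e$. By (a) and Lemma~\ref{lem:nomic}, $J$ is stable. By (b), it then contains exactly one arc of each triangle, and exactly one of any two consecutive arcs of a chain. Since $m$ is even, $t_{B,r}\in J$ if and only if $g_r\in J$. So $\{r\,|\,g_r\in J\}$ contains exactly one ray of each triple, which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Many parties}\label{sec:many}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

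When the number of parties grows, the gap between the winning probabilities approaches its largest conceivable value.

\begin{theorem}\label{thm:many}
For all large $n$, there is a game with $n$ parties that a unitary correlation wins with probability $1-O(n^{-1/3}\log n)$, and that every nomic correlation wins with probability $O(n^{-1/3}\log^2n)$.
\end{theorem}

Let $L$ be a set of lines of $\{1,\dots,q\}^n$, and put $N=q^{n-1}$. The grid has $qN$ points and $nN$ lines. In the \textbf{sum game} of $L$ modulo $M$, party $k$ receives a setting $(x_k,s_k)\in\{1,\dots,q\}\times\ZZ_M$ and answers an element of $\ZZ_M$. The parties win if, for some $e\in L$ through $x$, the answer of $k(e)$ is $\sum_js_j$. Three lemmas lead to the theorem.

\begin{lemma}\label{lem:sum}
Some unitary correlation wins the sum game with probability at least $\vartheta(G(L))/N$. Every nomic correlation wins it with probability at most $\alpha(G(L))/N+n^2/M$.
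\end{lemma}

\begin{proof}
Take $(\Pi_e)$ and $\psi$ that attain $\vartheta$. Each $e\in L$, together with values $s_j$ for $j\neq k(e)$, defines a line in the grid of all settings. Give it the projection $\Pi_e$, and the message in $\{1,\dots,M\}$ congruent to $\sum_{j\neq k(e)}s_j$. If two distinct such lines meet, then they come from adjacent lines of $L$. So Corollary~\ref{cor:lines} applies. Let each party answer its input plus $s_k$. The parties then win with probability at least
\[
\frac1{qN}\sum_x\ \sum_{e\in L:\ x\in e}\|\Pi_e\psi\|^2=\frac{\vartheta(G(L))}{N}.
\]

Now take a deterministic strategy. For each pair $\{k,l\}$ and each choice of the settings of the others, Corollary~\ref{cor:classical} lets us name one member of the pair \emph{first}, so that its answer does not depend on the setting of the other member. Say that $k$ is \emph{last} if it is first in no pair. This property does not depend on the setting of $k$, and at most one party is last for given settings. So, for each fixed $s$, the lines $e\in L$ on which $k(e)$ is last are pairwise disjoint. They cover at most $q\,\alpha(G(L))$ of the $qN$ points.

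At all other points, a win requires a correct answer from a party $k$ that is first in some pair $\{k,l\}$. For given $k$ and $l$, being first does not depend on $s_l$, and then neither does the answer of $k$. So this event has probability at most $1/M$. There are fewer than $n^2$ choices of $(k,l)$.
\end{proof}

\begin{lemma}\label{lem:theta}
If each point lies on at most $R$ lines of $L$, where $R\geq2$, then $\vartheta(G(L))\geq|L|/(R+q+1)$.
\end{lemma}

\begin{proof}
Let $d_x$ be the number of lines of $L$ through $x$. If $d_x\geq 2$, then the polynomial $1+R\big((d_x-2)c^2-2c\big)$ is positive at $c=0$ and negative at $c=1/R$. Let $c_x$ be a root between these values. Take orthonormal vectors $\psi$ and $u_e$, $e\in L$, and set
\[
w_e=\psi+\sqrt R\,\Big(u_e-\sum_{x\in e}\ \sum_{f\in L\setminus\{e\}:\ x\in f}c_xu_f\Big).
\]
If $e$ and $f$ meet at $x$, then by Proposition~\ref{pro:helly} their common neighbours are the $d_x-2$ other lines through $x$. Hence
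\[
\langle w_e,w_f\rangle=1+R\big((d_x-2)c_x^2-2c_x\big)=0 .
\]
So the projections $\Pi_e$ onto $\CC w_e$ form a representation. Each line has at most $qR$ neighbours, which gives $\|w_e\|^2\leq1+R+q$. Finally $\|\Pi_e\psi\|^2=1/\|w_e\|^2$.
\end{proof}

The third lemma is due to Kleitman and Winston \cite{KW}. We quote it in the form given in \cite{Samotij}.

\begin{lemma}\label{lem:KW}
Let $G$ have $v$ vertices, let $\beta\in[0,1]$, and let $s$ and $\rho$ be positive integers with $\rho\geq v\exp(-\beta s)$. Suppose that every set $Y$ of at least $\rho$ vertices spans at least $\beta\binom{|Y|}{2}$ edges. Then, for every integer $t\geq0$, the graph $G$ has at most $\binom vs\binom\rho t$ stable sets of size $s+t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Set
\[
q=\lceil n^{1/3}\rceil,\quad \lambda=n^{-1/3},\quad r=\lambda n,\quad \delta=\lambda\ln n,\quad R=(1+\delta)r .
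\]
Let $L_0$ contain each line independently with probability $\lambda$. Obtain $L$ from $L_0$ by deleting every line that contains a point lying on more than $R$ lines of $L_0$. Each of the following two statements holds with probability tending to one.

\medskip
\textbf{(1)} \emph{$\vartheta(G(L))\geq\big(1-O(n^{-1/3}\log n)\big)N$.}

\medskip
By Chernoff's bound, a given point lies on more than $R$ lines of $L_0$ with probability at most $\exp(-\delta^2r/3)=\exp(-(\ln n)^2/3)$. So the expected number of deleted lines is at most $nqN\exp(-(\ln n)^2/3)=o(N)$. The size of $L_0$ has mean $rN$ and variance at most $rN=o(N^2)$. Hence $|L|\geq(r-2)N$ with probability tending to one. Lemma~\ref{lem:theta} then gives $\vartheta(G(L))/N\geq(r-2)/(R+q+1)$, which proves \textbf{(1)}.

\medskip
\textbf{(2)} \emph{$\alpha(G(L))=O(n^{-1/3}\log^2n)\,N$.}

\medskip
Consider the intersection graph of all $nN$ lines. If $Y$ is a set of $yN$ lines with $y\geq2$, then a point lies on $y$ lines of $Y$ on average. By convexity, the number of edges in $Y$ is at least
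\[
qN\,\frac{y(y-1)}2\ \geq\ \frac{qNy^2}{4}\ \geq\ \frac{q}{2N}\binom{|Y|}2 .
\]
So Lemma~\ref{lem:KW} applies with $\beta=q/(2N)$, $\rho=2N$ and $s=\lceil 2N\ln n/q\rceil$. For large $n$ we have $\binom{nN}{s}\leq(3nN/s)^s\leq n^{2s}$. Let $t=\lceil12\lambda N+3s\log_2n\rceil$. The expected number of stable sets of size $s+t$ contained in $L_0$ is at most
\[
n^{2s}\binom{2N}{t}\lambda^{s+t}\ \leq\ n^{2s}\Big(\frac{6\lambda N}{t}\Big)^t\ \leq\ n^{2s}\,2^{-t}\ \leq\ n^{-s}.
\]
Hence $\alpha(G(L))<s+t$ with probability tending to one, which proves \textbf{(2)}.

\medskip
It remains to choose $L$ satisfying \textbf{(1)} and \textbf{(2)}, and to apply Lemma~\ref{lem:sum} with $M=n^3$.
\end{proof}

We do not know whether Theorems~\ref{thm:KS} and~\ref{thm:many} can be combined.

\begin{question}
Are there games that a unitary correlation wins with probability one, and that nomic correlations win with arbitrarily small probability?
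\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Process functions with no-signalling boxes}\label{sec:box}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

One might suspect that the correlation of Example~\ref{ex:hept} only adds Bell nonlocality between the three parties to a process function. We show here that this is not so.

\medskip
A \textbf{no-signalling box} is a conditional distribution $B(a,o|x,i)$ such that, for each set of parties, the marginal of their pairs $(a_k,o_k)$ depends only on their pairs $(x_k,i_k)$. Local measurements on a shared quantum state give such a box. A process function $\omega$ \textbf{assisted} by $B$ produces the correlation
\[
P(a|x)=\sum_oB(a,o\,|\,x,\omega(o)).
\]

\begin{theorem}\label{thm:box}
Let $L$ be the seven lines of Example~\ref{ex:hept}. If $P_p$ is produced by a tripartite process function assisted by a no-signalling box, then $\sum_ep_e\leq 3$. In particular, the unitary correlation with $\sum_ep_e=7t_0$ is not produced in this way.
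\end{theorem}

We need the shape of tripartite process functions, which is essentially contained in \cite{BCRWZ}. Indices are taken modulo $3$.

\begin{lemma}\label{lem:three}
Let $\omega$ be a process function with three parties and no constant component. There are $i^*\in I$ and maps $z_k:O_k\to\{0,1\}$ such that $\omega_k(o)=i^*_k$ unless $z_{k+1}(o_{k+1})=1$ and $z_{k+2}(o_{k+2})=0$.
\end{lemma}

\begin{proof}
For distinct $k,l,m$, let $D(l,k)$ be the set of $o_m\in O_m$ for which $\omega_k$ depends on $o_l$. By the first point of Corollary~\ref{cor:classical}, $D(l,k)$ and $D(k,l)$ are disjoint.

Suppose that $D(l,k)=O_m$. Then $\omega_l$ is a non-constant function of $o_m$ alone, so $D(m,l)=O_k$. Repeating the argument, $\omega_m$ is a non-constant function of $o_k$ alone, and $\omega_k$ of $o_l$ alone. So $\omega$ is circular, and there are $o$ and $o'$ whose images differ in all positions. This contradicts Corollary~\ref{cor:classical}.

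Hence $\omega_k$, seen as a matrix indexed by $O_l\times O_m$, has a constant row and a constant column. All its constant rows and columns then have the same value $i_k^*$. So $\omega_k(o)\neq i^*_k$ requires $o_m\in D(l,k)$ and $o_l\in D(m,k)$. It suffices to let $z_j$ be the indicator of $D(j+1,j+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Suppose first that some $\omega_k$ is constant. For each $o_k$, the two other parties can be named $l$ and $m$ so that $\omega_l$ does not depend on $o_m$. Summing over $(a_m,o_m)$ and then over $(a_l,o_l)$, we see that the law of $a_k$ depends on $x_k$ only. By ($*$), $p$ vanishes on the lines of direction $k$. Remove one of these lines. The six others form three adjacent pairs, so $\sum_ep_e\leq3$.

\medskip
Otherwise, take $i^*$ and $z$ from Lemma~\ref{lem:three}. Say that $k$ is \emph{active} if $z_{k+1}=1$ and $z_{k+2}=0$. At most one party is active. Neither the activity nor the input of a party depends on its own output. Let $B_x$ be the law $B(\cdot\,|\,x,i^*)$. Split the sum that defines $P_p(a_k=1|x)$ according to the active party, if any. By no-signalling, the input of this party can be replaced with its value in $i^*$ once we sum over its answer and its output. This gives
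\[
0\ \leq\ P_p(a_k=1|x)-B_x(a_k=1,\ k\text{ is not active})\ \leq\ B_x(k\text{ is active}).
\]
The number $B_x(a_k=1,\ z_{k+1}=0)$ does not depend on $x_{k+2}$. By ($*$) and the left inequality, it vanishes when $x_{k+2}=0$, and hence always. In the same way $B_x(a_k=1,\ z_{k+2}=1)=0$. So $B_x(a_k=1,\ k\text{ is not active})=0$, and therefore
\[
p_e\leq B_x(k(e)\text{ is active})\qquad\text{whenever }x\in e\in L .
\]

The laws of $(z_1,z_2,z_3)$ under $B_{111}$ and $B_{121}$ agree on $(z_1,z_3)$, and those under $B_{121}$ and $B_{122}$ agree on $(z_1,z_2)$. Gluing them along these marginals, we get random bits $\xi,\eta_1,\eta_2,\zeta_1,\zeta_2$ such that $(\xi,\eta_1,\zeta_1)$, $(\xi,\eta_2,\zeta_1)$ and $(\xi,\eta_2,\zeta_2)$ have these three laws. By no-signalling again, each $p_{e_j}$ is at most the probability of the corresponding event below:
\[
\begin{array}{ll@{\qquad\quad}ll}
e_0:&\eta_1=1,\ \zeta_1=0&e_4:&\eta_2=1,\ \zeta_2=0\\
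e_1:&\zeta_1=1&e_5:&\zeta_2=1,\ \xi=0\\
e_2:&\eta_2=1,\ \zeta_1=0&e_6:&\xi=1,\ \eta_1=0\\
e_3:&\eta_2=0
\end{array}
\]
Cyclically consecutive events exclude each other, so at most three of them occur together. Taking expectations gives $\sum_ep_e\leq3$.
\end{proof}

\end{document}
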